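\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{reptheorem}[1]
{\begin{trivlist}\item[\hskip\labelsep{\bfseries Theorem~\ref{#1}.}]\itshape}
{\end{trivlist}}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\CFK{\mathit{CFK}}
\newcommand\HFKhat{\widehat{\mathit{HFK}}}

\numberwithin{equation}{section}

\title{Ribbon concordance between cables of a fixed knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom and Park proved that two cables of the same knot are isotopic whenever there is a ribbon concordance from one to the other. We give a shorter proof. If the immersed curves of the companion turn back at some peg, then both cabling parameters can be read from the turns in the curves of the cable. If they never turn back, then the companion is fibered and a lemma of Gordon applies. The proof needs no signatures, no computation of Maslov gradings, and no case analysis on the cabling parameters.
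\end{abstract}

\maketitle

\section{Introduction}

A concordance can always be run backwards, but a concordance without local maxima has a preferred direction. For knots $J$ and $K$ in $S^3$, we write
\[
        J\leq K
\]
if some smooth annulus in $S^3\times[0,1]$ runs from $J\times\{0\}$ to $K\times\{1\}$ and has no local maxima with respect to height. Such an annulus is a \emph{ribbon concordance}. The notion is due to Gordon~\cite{Gordon}, whose conjecture that $\leq$ is a partial order was proved by Agol~\cite{Agol}. Zemke~\cite{Zemke} showed that the knot Floer complex of the smaller knot is a summand of that of the larger one.

Hom and Park~\cite{HP} recently asked which knots lie below the $(p,q)$-cable $K_{p,q}$ of a knot $K$, where $p>1$ is the winding number. They conjecture that every nontrivial such knot is again a $(p,q)$-cable. Their main theorem settles the case of a common companion, and the purpose of this article is to give a simpler proof of it.

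\begin{theorem}[{\cite[Theorem~1.2]{HP}}]\label{thm:main}
For any knot $K$ and any $p>1$ and $p'\geq1$, if
\[
        K_{p',q'}\leq K_{p,q},
\]
then $K_{p',q'}$ and $K_{p,q}$ are isotopic.
\end{theorem}

The value $p'=1$ is allowed, so the smaller knot may be $K$ itself.

The proof in~\cite{HP} first narrows down $(p',q')$ by evaluating two integrals of the Levine--Tristram signature function. It then treats the surviving possibilities in turn, using the monotonicity of genus and two height invariants of the immersed curves $\gamma(K)$ of Hanselman, Rasmussen, and Watson~\cite{HRW1,HRW2}. The pair $K_{p,1}$, $K_{p,-1}$ requires a further argument with Maslov gradings, based on a theorem of Cheng, Hedden, and Sarkar.

We replace these steps by one observation. The curves $\gamma(K)$ wind among a vertical line of pegs, and we say that a curve \emph{turns} at a peg if it reverses its vertical direction there; see Section~\ref{sec:turns}. The curves of $K_{p,q}$ are assembled from $p$ copies of $\gamma(K)$, and in the leftmost copy a turn at height $n$ moves to height
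\[
        pn+\frac{(p-1)q}{2}.
\]
This copy can be recognized in $\gamma(K_{p,q})$, so two of its turns at different heights determine $p$ and $q$, including the sign of $q$. We obtain the following:

\begin{theorem}\label{thm:curves}
Let $K$ be a knot such that $\gamma(K)$ has a turn, and let $p>1$ and $p'\geq 1$. If
\[
        \gamma(K_{p',q'})\subset\gamma(K_{p,q}),
\]
then $(p',q')=(p,q)$.
\end{theorem}

A ribbon concordance gives such an inclusion, so only companions without turns remain. These are fibered, and Theorem~\ref{thm:main} follows for them from a lemma of Gordon. Some input beyond the knot Floer complex is unavoidable at this point; see Remark~\ref{rmk:sharp}.

Like the original proof, ours rests on Zemke's theorem and on the cabling formula of Hanselman and Watson~\cite{HW}. The way we find $p$ from closed curves is the minimum-height argument of Hom and Park. Hanselman and Watson observed that a closed curve of a cable encloses pegs from only one residue class modulo $p$, and they used the leftmost copy to recover Hom's cabling formulas for $\tau$ and $\varepsilon$. Gordon's lemma is applied to fibered knots in the same way in \cite{Baker}, \cite{Zemke}, and~\cite{HP2}. What we add is the use of the leftmost copy to find $q$ from a closed curve, and both $p$ and $q$ from the turns of the essential curve. No result of~\cite{HP} is assumed, and we do not address the other theorems of that paper.

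\subsection*{Notation and conventions}
Cabling parameters are relatively prime, with $p\geq1$, and $K_{1,q}=K$. Floer homology has coefficients in $\F=\Z/2\Z$, and $\CFK(K)$ is the bigraded knot Floer complex over $\F[U,V]$. The \emph{width} of a finite nonempty set $T\subset\R$ is $\max T-\min T$.

\subsection*{Organization}
Section~\ref{sec:turns} defines turns and describes how cabling moves them. Section~\ref{sec:rigidity} contains the proofs of Theorems~\ref{thm:curves} and~\ref{thm:main}.

\section{Turns from immersed curves}\label{sec:turns}

Let $S$ be the strip $[-\frac12,\frac12]\times\R$ punctured at the \emph{pegs} $(0,n)$, where $n\in\Z+\frac12$. We name each peg by its height. Finitely generated free bigraded complexes over $\F[U,V]/(UV)$ are classified, up to homotopy equivalence, by graded immersed multicurves in $S$ with local systems, and direct sums correspond to unions; see \cite[Theorem~1]{KWZ} and \cite[Theorem~1.2]{Hanselman}. We write $\gamma(K)$ for the multicurve of $\CFK(K)/(UV)$. Gluing the sides of $S$ gives the invariant of~\cite{HRW1}. We use three standard properties~\cite{HRW2}.
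\begin{enumerate}
\item[(F1)] The multicurve $\gamma(K)$ consists of finitely many closed curves, none of them null-homotopic, and one arc $\gamma_0(K)$ from the left side of $S$ to the right side. The arc has the trivial one-dimensional local system. Components are defined up to homotopy in $S$, with the ends of the arc free to slide along the sides.
\item[(F2)] In minimal position, the intersections of $\gamma(K)$ with the vertical axis at height $s\in\Z$, counted with the dimensions of the local systems, form a basis of $\HFKhat(K,s)$. A segment between two consecutive intersections that passes $k$ pegs gives an upward arrow labeled $U^k$ if it lies to the right of the axis, and a downward arrow labeled $V^k$ if it lies to the left.
\item[(F3)] Rotation by $\pi$ about the origin preserves $\gamma(K)$.
\end{enumerate}
Closed components are taken to be primitive, since multiple covers can be absorbed into the local systems. We write $\gamma(J)\subset\gamma(K)$ if every component of $\gamma(J)$ is homotopic to a component of $\gamma(K)$. By (F1), this forces $\gamma_0(J)=\gamma_0(K)$.

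\begin{proposition}[Zemke]\label{prop:ribbon}
A ribbon concordance from $J$ to $K$ gives an inclusion $\gamma(J)\subset\gamma(K)$.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.7 and Section~4]{Zemke}, there are grading-preserving chain maps $\CFK(J)\to\CFK(K)\to\CFK(J)$ whose composite is homotopic to the identity. For reduced models, in which $\partial\equiv0$ modulo $(U,V)$, the composite is an isomorphism. Thus $\CFK(J)$ is a direct summand of $\CFK(K)$, and the classification above applies.
\end{proof}

The punctured strip deformation retracts onto the graph with a vertex at each integer height on the axis and two edges for each peg $n$. Both edges join $n-\frac12$ to $n+\frac12$; the \emph{left edge} passes the peg on the left, and the \emph{right edge} passes it on the right. An edge path is \emph{reduced} if no edge is immediately followed by its own reverse.

A closed component of $\gamma(K)$ is represented by a cyclically reduced loop, unique up to starting point and direction. Sliding the ends of $\gamma_0(K)$ adds or removes initial left edges and final right edges. Hence $\gamma_0(K)$, read from left to right, is represented by a unique reduced path that is either constant, or begins with a right edge and ends with a left edge. From now on we identify components with these paths.

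A \emph{turn} of a component $c$ is a pair of consecutive edges that pass the same peg, necessarily on opposite sides. Between turns, $c$ moves monotonically up or down. Let $T(c)$ be the set of pegs at which $c$ turns. A closed component turns at the highest and at the lowest peg that it passes.

\begin{lemma}\label{lem:width}
If a component $c$ of $\gamma(K)$ has a turn, then $T(c)$ has positive width.
\end{lemma}

\begin{proof}
If $c=\gamma_0(K)$, then $T(c)=-T(c)$ by (F3), and no peg has height zero.

If $c$ is closed and $T(c)$ has width zero, then $c$ is a loop around a single peg. In a reduced model of $\CFK(K)$, write $\partial=U\Phi+V\Psi+(\text{higher-order terms})$, where $\Phi$ and $\Psi$ are linear maps on $\HFKhat(K)$. The coefficient of $UV$ in $\partial^2=0$ gives $\Phi\Psi=\Psi\Phi$. But by (F2), on the span of the generators of $c$ just below the peg, $\Psi\Phi$ is invertible and $\Psi$ is zero. This is a contradiction.
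\end{proof}

We now turn to cabling. Given $(p,q)$, set
\[
        s_i=\Bigl(\frac{p-1}{2}-i\Bigr)q,\qquad 0\leq i<p,
\]
and call the set of pegs $p\,(\Z+\frac12)+s_i$ the $i$th \emph{column}. Since $\gcd(p,q)=1$, the columns are exactly the residue classes of pegs modulo $p$. The cabling formula \cite[Theorem~1]{HW} says that $\gamma(K_{p,q})$ is obtained as follows. Draw copies $0,\dots,p-1$ of $\gamma(K)$ from left to right, rescaling the $i$th so that its peg $n$ is at height $pn+s_i$. Join the right end of each copy of $\gamma_0(K)$ to the left end of the next. Then slide all pegs horizontally onto one vertical line, dragging the curves along.

To express this in terms of paths, let $c$ be a nonconstant component of $\gamma(K)$, and define $c^{\,i}_{p,q}$ by two rules.
\begin{enumerate}
\item Replace each edge passing a peg $n$ by the edge passing $pn+s_i$ on the same side and in the same direction.
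\item If two consecutive edges of $c$ do not form a turn, join their replacements by the monotone path past the $p-1$ pegs between them. This path passes the peg of column $j$ on the right if $j<i$, and on the left if $j>i$.
\end{enumerate}
The path $c^{\,i}_{p,q}$ is reduced, and its turns correspond bijectively to those of $c$. In particular,
\begin{equation}\label{eq:turns}
        T(c^{\,i}_{p,q})=p\,T(c)+s_i.
\end{equation}

\begin{proposition}\label{prop:cable}
For every knot $K$ and every cable $K_{p,q}$, the following hold.
\begin{enumerate}
\item[(a)] The closed components of $\gamma(K_{p,q})$ are the loops $c^{\,i}_{p,q}$, where $c$ is a closed component of $\gamma(K)$ and $0\leq i<p$.
\item[(b)] If $c=\gamma_0(K)$ is nonconstant, then the path $\gamma_0(K_{p,q})$ begins with $c^{\,0}_{p,q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
A horizontal slide does not change the side on which a curve passes a peg, so we may read off the edge paths before sliding. The $i$th copy lies to the right of the columns $j<i$ and to the left of the columns $j>i$. If its turns and its ends are drawn close to their pegs, then the $i$th copy of $c$ reads $c^{\,i}_{p,q}$. This proves (a).

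For (b), we obtain $c^{\,0}_{p,q},\dots,c^{\,p-1}_{p,q}$ in this order, joined by monotone paths. The path joining copies $i$ and $i+1$ runs between these two columns, so it passes pegs of column $i$ on the right and pegs of column $i+1$ on the left. On the other hand, $c^{\,i}_{p,q}$ ends with a left edge in column $i$, and $c^{\,i+1}_{p,q}$ begins with a right edge in column $i+1$. Thus no edges cancel, even when the joining path is constant. The whole path is reduced, begins with a right edge, and ends with a left edge, so it is $\gamma_0(K_{p,q})$.
\end{proof}

\section{Fixed-companion rigidity}\label{sec:rigidity}

We first prove Theorem~\ref{thm:curves}, restated here.

\begin{reptheorem}{thm:curves}
Let $K$ be a knot such that $\gamma(K)$ has a turn, and let $p>1$ and $p'\geq 1$. If $\gamma(K_{p',q'})\subset\gamma(K_{p,q})$, then $(p',q')=(p,q)$.
\end{reptheorem}

\begin{proof}
Suppose first that $\gamma_0(K)$ has $t\geq1$ turns, and let $T=T(\gamma_0(K))$. The two cables have the same arc $\gamma_0$. By Proposition~\ref{prop:cable}(b) and~\eqref{eq:turns}, the set of pegs at which this arc makes its first $t$ turns is
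\[
        p'\,T+\frac{(p'-1)q'}{2}=p\,T+\frac{(p-1)q}{2}.
\]
Since $T$ has positive width, $p'=p$. Since $p>1$, it follows that $q'=q$.

Otherwise $\gamma(K)$ has a closed component. Let $W$ be the set of widths of $T(c)$, as $c$ ranges over the closed components. By Lemma~\ref{lem:width}, it is a finite nonempty set of positive numbers. Proposition~\ref{prop:cable}(a) and~\eqref{eq:turns} give $p'W\subset pW$. These sets have the same size, so they are equal, and $p'=p$.

Now let $c$ be any closed component of $\gamma(K)$. By hypothesis,
\[
        c^{\,0}_{p,q'}=d^{\,i}_{p,q}
\]
for some closed component $d$ and some $i$. The first of these loops uses only left edges outside the residue class of its turns. If $i>0$, the second does not: since $d$ passes more than one peg, rule (2) gives it a right edge in column $0$, while its turns lie in column $i$. Hence $i=0$. Writing $T$ now for the union of the sets $T(c)$ over all closed components, we conclude from~\eqref{eq:turns} that
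\[
        p\,T+\frac{(p-1)q'}{2}\ \subset\ p\,T+\frac{(p-1)q}{2}.
\]
A finite nonempty subset of $\R$ contains no nontrivial translate of itself, so $q'=q$.
\end{proof}

For companions without turns, we use three known facts about fibered knots.
\begin{enumerate}
\item[(F4)] The highest Alexander grading in which $\HFKhat(K)$ is nonzero is the genus of $K$~\cite{OS-genus}. If $\HFKhat(K)$ has dimension one in that grading, then $K$ is fibered~\cite{Ghiggini,Ni}.
\item[(F5)] Cables of a fibered knot are fibered~\cite{Stallings}.
\item[(F6)] If $J\leq K$, and $J$ and $K$ are fibered knots of the same genus, then they are isotopic \cite[Lemma~3.4]{Gordon}.
\end{enumerate}

\begin{reptheorem}{thm:main}
For any knot $K$ and any $p>1$ and $p'\geq1$, if $K_{p',q'}\leq K_{p,q}$, then $K_{p',q'}$ and $K_{p,q}$ are isotopic.
\end{reptheorem}

\begin{proof}
Proposition~\ref{prop:ribbon} gives $\gamma(K_{p',q'})\subset\gamma(K_{p,q})$. If $\gamma(K)$ has a turn, then Theorem~\ref{thm:curves} finishes the proof.

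If not, then $\gamma(K)$ is a single monotone, possibly constant, path. By (F2), $\HFKhat(K)$ has dimension at most one in each Alexander grading, so $K$ and both cables are fibered by (F4) and (F5). By Proposition~\ref{prop:cable}(a), neither cable has a closed component, so $\gamma(K_{p',q'})=\gamma(K_{p,q})$. The cables therefore have the same genus by (F2) and (F4), and they are isotopic by (F6).
\end{proof}

\begin{remark}\label{rmk:sharp}
The hypothesis of a turn cannot be dropped from Theorem~\ref{thm:curves}, even for nontrivial $K$. The $(2,9)$- and $(3,4)$-cables of the right-handed trefoil are L-space knots \cite[Theorem~1.10]{Hedden}, and both have Alexander polynomial
\[
        (t^2-t+1)(t^4-t^2+1)(t^6-t^3+1).
\]
They therefore have the same knot Floer complex~\cite{OS-lens}. So the knot Floer complex alone cannot prove Theorem~\ref{thm:main}. In~\cite{HP} the extra input is the signature function; here it is Gordon's lemma.
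\end{remark}

\end{document}
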